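\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Traveling flames with thermal expansion]
{On the existence of traveling flames with thermal expansion in 3D tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct traveling waves for the zero Mach number combustion equations,
without the constant density or the Boussinesq approximation. The gas has unit
Lewis number and fills a three-dimensional tube with adiabatic no-slip walls.
The cross-section, the expansion ratio and the gravity are arbitrary. At Prandtl
number one, every P\'eclet number and every imposed flow rate are realized by a
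non-planar flame, in a tube of suitable size. At any Prandtl number, completely
burning flames exist in all sufficiently narrow tubes.
\end{abstract}

\maketitle

\section{Introduction}

A premixed flame typically raises the temperature of a gas five to eight times,
and lowers its density by the same factor. The standard description of this
process is the zero Mach number system \cite{MS}. For a one-step reaction and
unit Lewis number, its non-dimensional form is:
\begin{equation}\label{model}
\begin{split}
\varrho_t+\dv(\varrho u)&=0,\qquad \varrho T=1,\\
\varrho(u_t+u\cdot\nabla u)-P\dv\big(2\kappa(T)\DD u\big)+\nabla p&=\ell^3\varrho\,\vec g,\\
\varrho(T_t+u\cdot\nabla T)-\dv\big(\kappa(T)\nabla T\big)&=\ell^2 f(T).
\end{split}
\end{equation}
Here $\varrho,u,T$ are the density, velocity and temperature, $\DD u$ is the
symmetric part of $\nabla u$, $P>0$ is the Prandtl number and $\vec g\in\R^3$ is
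the gravity. The bulk viscous stress is included in $p$. The gas occupies the tube
$$D=\R\times\Omega=\{(x,y);\ x\in\R,\ y\in\Omega\},$$
where $\Omega\subset\R^2$ is smooth, bounded and connected. The unit of length is
the size of the physical tube, and $\ell>0$ is the ratio of this size to the
chemical length of the mixture. Thus $\ell^2$ is the Damk\"ohler number.

The fresh gas has temperature $1$ and the fully burnt gas has temperature
$\sigma>1$, which is also the expansion ratio. The conductivity $\kappa$ is
smooth, positive and nondecreasing on $(0,\infty)$, with $\kappa(1)=1$. The
reaction rate $f$ has Lipschitz constant $L_f$ and, for some $\theta_0\in[1,\sigma)$:
$$f>0\ \mbox{ on }(\theta_0,\sigma),\qquad f=0\ \mbox{ on }\R\setminus(\theta_0,\sigma).$$
This includes kinetics with ignition ($\theta_0>1$) and without it ($\theta_0=1$).

For planar flames the flow decouples, and existence of traveling waves is
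classical \cite{BNS}. In several dimensions the mathematical theory has dealt
with approximations which remove the expansion. With constant density and a
prescribed shear flow, fronts were constructed in \cite{BLL,BN}. In the
Boussinesq approximation, they were obtained in two dimensions in \cite{BCR,CLR},
for Stokes flow in \cite{Le}, and for three-dimensional Navier-Stokes flow, under
a thinness condition on the tube, by Lewicka and Mucha \cite{LM}. For
(\ref{model}) itself, the Cauchy problem is locally well posed \cite{E,A}. In the
non-reacting case, global weak solutions are known when the viscosity and the
conductivity obey a special relation \cite{BGZ}, different from the one used
below. Flames of (\ref{model}) in no-slip channels have been studied by formal
asymptotics and numerically \cite{SK,PD,KM}. We know of no published proof that
they exist, for any $\sigma>1$.

\bigskip

In this paper we give such a proof, for all $\sigma>1$. We look for solutions
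depending on $(x+ct,y)$. The velocity $v=u+ce_1$ and the mass flux $m=\varrho v$
in the frame of the flame satisfy:
\begin{equation}\label{tw}
\begin{split}
\dv m&=0,\qquad v=Tm,\\
m\cdot\nabla v-P\dv\big(2\kappa(T)\DD v\big)+\nabla p&=\ell^3\vec g/T,\\
m\cdot\nabla T-\dv\big(\kappa(T)\nabla T\big)&=\ell^2 f(T),
\end{split}
\end{equation}
together with:
\begin{equation}\label{bc}
v=ce_1\ \mbox{ and }\ \frac{\partial T}{\partial\vec n}=0\ \mbox{ on }\partial D,
\qquad \fint_\Omega m^1(x,\cdot)=M.
\end{equation}
The constant $M>0$ is the P\'eclet number based on the burning velocity.

By a {\em flame} with parameters $(\ell,M,c)$ we mean a solution of (\ref{tw}),
(\ref{bc}) with $v,T$ bounded in $\mathcal C^{2,1/4}(\bar D)$,
$p\in\mathcal C^{1,1/4}_{loc}(\bar D)$, $1\le T\le\sigma$ and $\nabla T\in L^2(D)$,
such that, uniformly in $y$:
\begin{equation}\label{limits}
\lim_{x\to-\infty}T=1,\qquad \lim_{x\to+\infty}T=\theta_+,\qquad
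\ell^2\int_Df(T)=M|\Omega|(\theta_+-1)>0 .
\end{equation}
Then $\theta_+\in(1,\theta_0]\cup\{\sigma\}$. In particular, the combustion is
complete ($\theta_+=\sigma$) if $\theta_0=1$. The mean velocities of the fresh and
the burnt gas, relative to the tube, are:
$$q_-=M-c,\qquad q_+=\theta_+M-c.$$
A flame with $q_-=0$ moves towards a closed end, one with $q_+=0$ moves away from
it, and one with $c=0$ stands still in an incoming stream.

Put $\theta_*=\theta_0$ if $\theta_0>1$, and $\theta_*=(1+\sigma)/2$ if $\theta_0=1$. Define:
$$I=\int_{\theta_*}^\sigma\sqrt{\kappa(t)f(t)(\sigma-t)}\,\mbox{d}t,\qquad
\gamma=\frac{(\sigma-1)^2}{I}.$$
Our main result reads:

\begin{theorem}\label{main}
Let $\Omega,\sigma,\kappa,f,\vec g$ be as above.
\begin{itemize}
\item[(i)] Let $P=1$. For every $M>0$ and $c\in\R$ there is $\ell\in(0,\gamma M]$
for which a flame with parameters $(\ell,M,c)$ exists. The same holds for all $P$
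in a neighborhood of $1$, which may depend on $M$ and $c$.
\item[(ii)] Let $P>0$ and $c_0,c_1\in\R$. For every sufficiently small $\ell>0$
there is $M\geq\ell/\gamma$ for which a flame with parameters
$(\ell,M,c_0+c_1M)$ exists and has $\theta_+=\sigma$.
\item[(iii)] Every flame is non-planar, that is, $T$ depends on $y$. There is
$q_0>0$, depending only on $\Omega$, such that if $|q_\pm|\le q_0P$, then $v-ce_1$
converges as $x\to\pm\infty$ to the Poiseuille flow with mean velocity $q_\pm$.
In particular, the gas is at rest at an end where $q_\pm=0$.
\end{itemize}
\end{theorem}

Part (i) contains no smallness assumption. It treats the Damk\"ohler number as the
eigenvalue, and does not claim that every $\ell$ is attained. This is the form of
the result that one should expect. In the computations of Kurdyumov and Matalon
\cite{KM}, the slow and the fast flame moving away from a closed end merge at a
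critical width, and wider channels carry no steady flame. We leave open whether
(i) holds for all $P$.

The main difficulty is that $\dv v\neq0$, so the pressure does work and the
kinetic energy balance gives no bound. We test the momentum equation with the
solenoidal field $m$ instead. This creates a cubic term $|m|^2m\cdot\nabla T$ of no
sign. When $P=1$, the temperature equation turns it into a term which cancels
against the viscous stress, plus a reaction term of the good sign. (A special role
of $P=1$ is familiar from the Crocco-Busemann integral for boundary layers.)

In section 2 we prove this cancellation, and we construct an extension of Hopf's
type \cite{H} for the wall values $m=ce_1/T$, which depend on the unknown
temperature. In section 3 we bound $m$ uniformly along the tube, by the
localization method of Ladyzhenskaya and Solonnikov \cite{LS}. In section 4 we
solve the problem in finite tubes and let their length grow, in the manner of
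\cite{BNS,BCR}. Section 5 gives conditions for complete combustion under ignition
kinetics.

Throughout, we fix $R\ge1$ and assume that:
\begin{equation}\label{range}
0<\ell\le R,\qquad 0<M\le R,\qquad |c|\le R,\qquad 1/R\le P\le R.
\end{equation}
Unless stated otherwise, constants depend only on $R,\Omega,\sigma,\kappa,|\vec g|$
and $L_f$. We write $D^a=(-a,a)\times\Omega$, $D_j=(j,j+1)\times\Omega$ and
$\|h\|_{q,*}=\sup_{j\in\mathbb Z}\|h\|_{L^q(D_j)}$. The space $V_a$ consists of the
divergence-free fields in $H^1_0(D^a)$, extended by zero to $D$. Finally,
$d(y)=\mbox{dist}(y,\partial\Omega)$, $\kappa=\kappa(T)$ and:
$$\Theta=H(T),\qquad H(t)=1+\int_1^t\kappa .$$

\section{Auxiliary results}

We begin with the cancellation. The matrix $\AAA w$ is the antisymmetric part of $\nabla w$.

\begin{theorem}\label{cancel}
Let $m\in H^1(D^a)$ be divergence-free, and let $T\in W^{2,4}(D^a)$ satisfy:
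$$1\le T\le\sigma,\qquad W:=m\cdot\nabla T-\Delta\Theta\ge0.$$
Then for every $w\in V_a$ and every Lipschitz function $\chi=\chi(x)\ge0$:
\begin{equation*}
\begin{split}
\int 2\kappa\,\DD(Tw):\nabla(\chi w)&+\int\chi\,\big(m\cdot\nabla(Tw)\big)\cdot w\\
&\ge\int\chi|\nabla w|^2-C\int|\chi'|\Big(|w||\nabla w|+(|\nabla T|+|m|)|w|^2\Big).
\end{split}
\end{equation*}
\end{theorem}
\begin{proof}
{\em 1.} By density, we may take $w$ smooth and compactly supported in $D^a$. Since
$2\big(m\cdot\nabla(Tw)\big)\cdot w=|w|^2m\cdot\nabla T+\dv(T|w|^2m)$, we have:
\begin{equation}\label{conv}
\int\chi\,\big(m\cdot\nabla(Tw)\big)\cdot w
=\frac12\int\chi|w|^2m\cdot\nabla T-\frac12\int\chi'\,Tm^1|w|^2 .
\end{equation}
Substituting $m\cdot\nabla T=W+\Delta\Theta$, we see that this equals:
\begin{equation}\label{conv2}
\frac12\int\chi W|w|^2-\frac12\int\chi\nabla\Theta\cdot\nabla|w|^2
-\frac12\int\chi'(\Theta_x+Tm^1)|w|^2 .
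\end{equation}

{\em 2.} From $2\kappa\DD(Tw)=2\kappa T\,\DD w+w\otimes\nabla\Theta+\nabla\Theta\otimes w$ we get:
$$2\kappa\DD(Tw):\nabla w=2\kappa T|\DD w|^2+\frac12\nabla\Theta\cdot\nabla|w|^2
+(w\cdot\nabla w)\cdot\nabla\Theta .$$
The middle term cancels the middle term of (\ref{conv2}). As
$\dv(w\cdot\nabla w)=|\DD w|^2-|\AAA w|^2$, the last term gives:
\begin{equation}\label{null}
\int\chi\,(w\cdot\nabla w)\cdot\nabla\Theta
=-\int\chi\Theta\big(|\DD w|^2-|\AAA w|^2\big)-\int\chi'\Theta\, w\cdot\nabla w^1 .
\end{equation}
Hence the left hand side in the theorem is equal to:
\begin{equation*}
\begin{split}
&\int\chi\Big((2\kappa T-\Theta)|\DD w|^2+\Theta|\AAA w|^2+\frac12W|w|^2\Big)\\
&\quad+\int\chi'\Big(2\kappa\big(\DD(Tw)w\big)^1-\Theta\,w\cdot\nabla w^1
-\frac12(\Theta_x+Tm^1)|w|^2\Big).
\end{split}
\end{equation*}
Because $\kappa$ is nondecreasing and $\kappa(1)=1$, there holds
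$1\le\Theta\le1+(T-1)\kappa\le\kappa T$. Thus both $2\kappa T-\Theta$ and $\Theta$
are at least $1$, and the result follows.
\end{proof}

The next lemma provides a solenoidal field with the wall values and the flux of $m$.

\begin{lemma}\label{ext}
For every $\eta\in(0,1)$ there are $\beta\in\mathcal C_c^\infty(\Omega)$ and a bounded
linear operator $\mathcal E:W^{1,\infty}(D)\to W^{1,\infty}(D,\R^3)$, such that the field
$b=b[\varrho]:=M\beta e_1+c\,\mathcal E\varrho$ satisfies:
\begin{itemize}
\item[(i)] $\dv b=0$ in $D$, $\ b=c\varrho e_1$ on $\partial D$, and $\fint_\Omega b^1(x,\cdot)=M$,
\item[(ii)] if $0\le\varrho\le1$, then $|b|\le\min\{\eta/d,\,C_\eta\}$ and
$\|\nabla b\|_{2,*}\le C_\eta\big(1+\|\nabla\varrho\|_{2,*}\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
{\em 1.} Fix $d_0\le1$ so that $d$ is smooth on $\{d\le d_0\}$. Let $\varphi$ be a
standard mollifier supported in the unit ball. For $X=(x,y)$ with $0<d(y)<d_0$ define:
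$$\tilde\varrho(X)=\int \Big(\frac2d\Big)^3\varphi\Big(\frac{2(X'-X)}{d}\Big)\varrho(X')\,\mbox{d}X' .$$
For $j=1,2$, the derivatives of order $j$ of the kernel in $X$ are bounded by
$Cd^{-3-j}$ and have zero integral in $X'$. With the Poincar\'e inequality on balls, this yields:
\begin{equation}\label{moll}
|\tilde\varrho|+d|\nabla\tilde\varrho|\le C\|\varrho\|_{L^\infty},\qquad
|\nabla\tilde\varrho|+d|\nabla^2\tilde\varrho|\le C\fint_{B(X,d/2)}|\nabla\varrho| .
\end{equation}
Also, $\tilde\varrho$ extends continuously to $\partial D$, where it equals $\varrho$.

{\em 2.} Let $\xi\in\mathcal C_c^\infty((-1,1),[0,1])$ equal $1$ near $0$. For $h<d_0$ put
$\Gamma=d\,\xi(d/h)\nabla d$. This field is smooth, independent of $x$, orthogonal to $e_1$
and supported in $\{d\le h\}$. It obeys $|\Gamma|\le d$ and $|\nabla\Gamma|\le C$ uniformly
in $h$, while $\dv\Gamma=1$ on $\partial D$. Set:
$$\mathcal E\varrho=\dv(\tilde\varrho\,\Gamma)\,e_1-\tilde\varrho_x\Gamma .$$
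Then $\mathcal E\varrho$ is divergence-free, has zero flux and equals $\varrho e_1$ on
$\partial D$. By (\ref{moll}):
$$|\mathcal E\varrho|\le C\|\varrho\|_{L^\infty}\mathbf 1_{\{d\le h\}},\qquad
|\nabla\mathcal E\varrho|\le C_h\Big(\|\varrho\|_{L^\infty}+\fint_{B(X,d/2)}|\nabla\varrho|\Big)\mathbf 1_{\{d\le h\}}.$$
The second bound gives the boundedness of $\mathcal E$ and, by the Hardy-Littlewood maximal
theorem, the estimate of the gradient in (ii). By the first bound, we can fix $h$ so that
$R|\mathcal E\varrho|\le\eta/(2d)$ whenever $0\le\varrho\le1$. Finally, since
$\int_\Omega1/d=\infty$, there is $\beta\in\mathcal C_c^\infty(\Omega)$ with mean value $1$
and $0\le R\beta\le\eta/(2d)$.
\end{proof}

We now recall the localization of \cite{LS}. Let $w\in H^1_{loc}(\bar D)$ be divergence-free,
vanish on $\partial D$ and have zero flux. The Hardy and Sobolev inequalities give:
\begin{equation}\label{hardy}
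\|w/d\|_{L^2(D_j)}+\|w\|_{L^6(D_j)}\le C\|\nabla w\|_{L^2(D_j)} .
\end{equation}
For integers $i$ and $k\ge1$, let $\chi(x)=\min\{1,(k+1-|x-i|)_+\}$ and:
$$Y_k=\int_{\{|x-i|<k\}}|\nabla w|^2,\qquad E_k=Y_{k+1}-Y_k .$$
The function $\chi'w^1$ has zero mean on each of the two cells $D_j$ on which $\chi'\ne0$.
By Bogovskii's theorem \cite[Chapter III]{G}, on each of them it is the divergence of a
field $z\in W_0^{1,6}(D_j)$ with $\|z\|_{W^{1,6}(D_j)}\le C\|w\|_{L^6(D_j)}$. Extending $z$
by zero, we obtain a divergence-free test field:
\begin{equation}\label{test}
\phi=\chi w-z,\qquad \|z\|_{W^{1,6}(D)}\le CE_k^{1/2},\qquad \|\phi\|_{H^1(D)}\le CY_{k+1}^{1/2}.
\end{equation}
If $a$ is an integer and $w\in V_a$, then $\phi\in V_a$.

\begin{lemma}\label{iter}
Let $Y_k\ge0$ be a bounded nondecreasing sequence such that
$Y_k\le A\big(k+(Y_{k+1}-Y_k)^{3/2}\big)$ for all $k\ge1$. Then $Y_1\le2Ak_0$, where
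$k_0=\lceil(2A)^{3/2}\rceil$.
\end{lemma}
\begin{proof}
If $Y_k>2Ak$ for some $k\ge k_0$, then $Y_{k+1}-Y_k>k^{2/3}\ge2A$, so that
$Y_{k+1}>2A(k+1)$. By induction the sequence would be unbounded. Hence
$Y_1\le Y_{k_0}\le2Ak_0$.
\end{proof}

\section{The bound on the mass flux}

Let $a\ge4$ be an integer and let $s\in[0,1]$. The unknowns of the truncated problem are
$w\in V_a$ and $T\in W^{2,4}(D^a)$ with $1\le T\le\sigma$. We extend $T$ by $1$ for $x<-a$ and
by $\sigma$ for $x>a$, and we put:
$$b=b[1/T],\qquad m=b+w,\qquad v=Tm,\qquad W=\ell^2\,\mathbf 1_{\{x>-a/2\}}f(T).$$
The temperature is required to solve:
\begin{equation}\label{heat}
\begin{split}
&s\,m\cdot\nabla T-\Delta\Theta=sW\quad\mbox{ in }D^a,\\
&T(-a,\cdot)=1,\quad T(a,\cdot)=\sigma,\quad
\frac{\partial T}{\partial\vec n}=0\ \mbox{ on }(-a,a)\times\partial\Omega,
\end{split}
\end{equation}
and the flow is required to satisfy, for all $\phi\in V_a$:
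\begin{equation}\label{flow}
\begin{split}
(1-s)\int2\kappa T\,\DD w:\nabla\phi&+s\int2\kappa\,\DD v:\nabla\phi\\
&+\frac{s^2}P\int(m\cdot\nabla v)\cdot\phi=\frac{s\ell^3}P\int\frac{\vec g\cdot\phi}T .
\end{split}
\end{equation}
At $s=1$ this is the weak form of the momentum equation in (\ref{tw}). The powers of $s$ are
chosen so that Theorem \ref{cancel} applies along the whole homotopy.

\begin{theorem}\label{flowbound}
There are positive constants $\eta,K,\epsilon$, independent of $a$ and $s$, with the following
property. Use this $\eta$ in Lemma \ref{ext}, and assume that:
\begin{equation}\label{small}
|1-1/P|\,\sqrt M\le\epsilon .
\end{equation}
If a solution of (\ref{heat}), (\ref{flow}) satisfies:
\begin{equation}\label{apriori}
\|\nabla T\|_{L^2(D)}^2\le M|\Omega|(\sigma-1)^2\quad\mbox{ and }\quad\|\nabla w\|_{2,*}\le2K,
\end{equation}
then $\|\nabla w\|_{2,*}\le K$.
\end{theorem}
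\begin{proof}
{\em 1. The splitting.} By Lemma \ref{ext} and the first bound in (\ref{apriori}):
\begin{equation}\label{bb}
\|b\|_{L^\infty}+\|\nabla b\|_{2,*}+\|\nabla(Tb)\|_{2,*}\le C_\eta .
\end{equation}
The second bound in (\ref{apriori}) will be used only in step 5. Let $\delta=1/P-1$, so that
$|\delta|\le R$, and let:
$$Z=|\delta|\,\sup_j\int_{D_j}|w|^2|m||\nabla T| .$$
Insert the field (\ref{test}) in (\ref{flow}) and write $v=Tw+Tb$. Integrating by parts in two
of the convective terms, we obtain $J_1+\ldots+J_5=0$, where:
\begin{equation*}
\begin{split}
J_1&=(1-s)\int2\kappa T\,\DD w:\nabla\phi,\\
J_2&=s\Big(\int2\kappa\,\DD(Tw):\nabla(\chi w)+\int\chi\,\big(sm\cdot\nabla(Tw)\big)\cdot w\Big),\\
J_3&=s^2\delta\int\chi\,\big(m\cdot\nabla(Tw)\big)\cdot w,\\
J_4&=-s\int2\kappa\,\DD(Tw):\nabla z+\frac{s^2}P\int Tw\cdot(m\cdot\nabla z),\\
J_5&=s\int2\kappa\,\DD(Tb):\nabla\phi-\frac{s^2}P\int Tb\cdot(m\cdot\nabla\phi)
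-\frac{s\ell^3}P\int\frac{\vec g\cdot\phi}T .
\end{split}
\end{equation*}

{\em 2. The choice of $\eta$.} We have $|b||m|\le|b|^2+\eta|w|/d$. Therefore (\ref{hardy}),
(\ref{test}) and (\ref{bb}) imply:
$$|J_5|\le C_\eta k^{1/2}Y_{k+1}^{1/2}+C_1\eta Y_{k+1},$$
with $C_1\ge1$ independent of $\eta$. We fix $\eta=1/(4C_1)$ and get:
$$|J_5|\le\frac12(Y_k+E_k)+Ck .$$

{\em 3. The coercive terms.} Identity (\ref{null}), with $\Theta$ replaced by $1$, shows that
$2\int\chi|\DD w|^2=\int\chi|\nabla w|^2-\int\chi'w\cdot\nabla w^1$. Since $\kappa T\ge1$, it follows that:
$$J_1\ge(1-s)Y_k-CE_k .$$
On the set $\Sigma=\{k<|x-i|<k+1\}$, which carries $\chi'$ and $z$, we have:
\begin{equation}\label{sigma}
\|w\|_{L^6(\Sigma)}\le CE_k^{1/2},\qquad
\|\nabla T\|_{L^2(\Sigma)}+\|m\|_{L^2(\Sigma)}\le C\big(1+E_k^{1/2}\big).
\end{equation}
By (\ref{heat}), Theorem \ref{cancel} applies with $sm$ in place of $m$. It yields:
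$$J_2\ge sY_k-C\big(E_k+E_k^{3/2}\big).$$

{\em 4. The remaining terms.} By (\ref{conv}) and (\ref{sigma}):
$$|J_3|\le(k+1)Z+C\big(E_k+E_k^{3/2}\big).$$
By (\ref{test}), (\ref{sigma}) and H\"older's inequality:
$$|J_4|\le C\int_\Sigma\Big(|\nabla w|+(|\nabla T|+|m|)|w|\Big)|\nabla z|\le C\big(E_k+E_k^{3/2}\big).$$

{\em 5. The choice of $K$ and $\epsilon$.} Suppose that $Z\le1$. Adding the above estimates and
using $E_k\le1+E_k^{3/2}$, we find $Y_k\le A(k+E_k^{3/2})$ for all $k\ge1$, with a constant $A$
independent of $i$. Lemma \ref{iter} gives:
$$\|\nabla w\|_{2,*}\le K:=(2Ak_0)^{1/2}.$$
Having defined $K$, we use both bounds in (\ref{apriori}) to estimate:
$$Z\le|\delta|\,\|w\|_{6,*}^2\|m\|_{6,*}\|\nabla T\|_{L^2(D)}\le CK^2(1+K)\,|\delta|\sqrt M .$$
Thus $Z\le1$ does hold, provided that $\epsilon$ in (\ref{small}) is small enough.
\end{proof}

\section{The temperature bounds and existence of traveling flames}

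From now on $\eta,K,\epsilon$ are fixed. The position of the flame will be determined by the
equation $\mathcal G(T)=0$, where:
$$\mathcal G(T)=\max_{\{x\le0\}}T-\theta_*\ \mbox{ if }\theta_0>1,\qquad
\mathcal G(T)=\max_{\{x=0\}}T-\theta_*\ \mbox{ if }\theta_0=1 .$$

\begin{theorem}\label{temp}
There is a constant $\gamma_0\in(0,\gamma)$ with the following property. Let $T$ solve
(\ref{heat}), where $\|\nabla w\|_{2,*}\le2K$. Let $M\ge M_0>0$ and let $a$ be sufficiently
large, depending also on $M_0$ and $\theta_*$. Then:
\begin{itemize}
\item[(i)] $\|T\|_{\mathcal C^1(\bar D^a)}\le C$, and $\|T\|_{W^{2,4}(D_j)}\le C$ for all $D_j\subset D^a$,
\item[(ii)] $\int\kappa|\nabla T|^2+s\int W(\sigma-T)\le M|\Omega|(\sigma-1)^2$ and $s\int W\le C$,
\item[(iii)] if $s=1$ and $\ell\ge\gamma M$, then $\mathcal G(T)>0$,
\item[(iv)] if $s=1$ and $\ell\le\gamma_0M$, then $\mathcal G(T)<0$,
\item[(v)] if $s=1$, $\theta_0>1$ and $\mathcal G(T)=0$, then $\int_{\{x<0\}}(T-1)^2\le C/M^2$.
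\end{itemize}
\end{theorem}
\begin{proof}
{\em 1. The local bounds.} Since $b$ is bounded, the trace theorem gives:
\begin{equation}\label{trace}
\|m(x,\cdot)\|_{L^4(\Omega)}\le C\qquad\mbox{for all }x\in[-a,a].
\end{equation}
Let $\Theta_0(x)$ be the affine function with values $1$ at $-a$ and $H(\sigma)$ at $a$. By odd
reflections, $\psi=\Theta-\Theta_0$ extends to a bounded periodic function in
$W^{2,4}_{loc}(\bar D)$ with zero normal derivative. The local estimates for the Neumann problem
\cite{ADN} show that $S=\sup_j\|\psi\|_{W^{2,4}(D_j)}$ satisfies:
$$S\le C\big(1+\|m\cdot\nabla T\|_{4,*}\big)\le C\big(1+\|\nabla\psi\|_{L^\infty}\big).$$
The embedding $W^{2,4}(D_j)\subset\mathcal C^1(\bar D_j)$ is compact, so
$\|\nabla\psi\|_{L^\infty}\le\tau S+C_\tau$ for every $\tau>0$. This proves (i).

{\em 2. The heat loss at the cold end.} Let $Q_\pm=\int_\Omega\Theta_x(\pm a,\cdot)$. Both numbers
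are nonnegative, because $1\le T\le\sigma$. The function:
$$F(x)=\int_\Omega\big(\Theta_x-sm^1(T-1)\big)(x,\cdot)$$
satisfies $F(-a)=Q_-$ and $F'=-s\int_\Omega W$. Hence:
\begin{equation}\label{bal1}
Q_++s\int W=sM|\Omega|(\sigma-1)+Q_- .
\end{equation}
Multiplying (\ref{heat}) by $\sigma-T$, we also get:
\begin{equation}\label{bal2}
\int\kappa|\nabla T|^2+s\int W(\sigma-T)=\frac s2M|\Omega|(\sigma-1)^2+(\sigma-1)Q_- .
\end{equation}
Let a bar denote the mean over $\Omega$. For $x<-a/2$ we have $F(x)=Q_-$. Moreover
$\int_\Omega m^1(\bar T-1)=M|\Omega|(\bar T-1)\ge0$. For these $x$, (\ref{trace}) gives:
$$Q_-\le\int_\Omega\big(|\Theta_x|+|m^1||T-\bar T|\big)\le C\|\nabla T(x,\cdot)\|_{L^2(\Omega)} .$$
Squaring, integrating over $(-a,-a/2)$ and using (\ref{bal2}), we find $aQ_-^2\le C(1+Q_-)$.
Thus $Q_-\le\frac12M|\Omega|(\sigma-1)$ for large $a$. Now (\ref{bal1}) and (\ref{bal2}) give (ii),
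as well as $Q_+\le C$.

{\em 3. Wide tubes.} Let $s=1$ and $\mathcal G(T)\le0$. On every segment $[0,a]\times\{y\}$ the
temperature takes all values between $\theta_*$ and $\sigma$. Therefore:
$$\int_0^a\big(\kappa T_x^2+\ell^2f(T)(\sigma-T)\big)\,\mbox{d}x
\ge2\ell\int_0^a\sqrt{\kappa f(T)(\sigma-T)}\,|T_x|\,\mbox{d}x\ge2\ell I .$$
By (ii) we obtain $\ell\le\gamma M/2$, which proves (iii).

{\em 4. Narrow tubes.} Let $s=1$, $\vartheta=T-1$ and $\lambda>0$. Multiply (\ref{heat}) by
$\vartheta e^{-2\lambda x}$ and drop the nonnegative convective term at $x=a$:
$$\int\big(\kappa|\nabla\vartheta|^2-2\lambda\kappa\vartheta\vartheta_x+\lambda m^1\vartheta^2\big)e^{-2\lambda x}
\le\int W\vartheta e^{-2\lambda x}+(\sigma-1)Q_+e^{-2\lambda a}.$$
On each cross-section, (\ref{trace}) and the Sobolev-Poincar\'e inequality yield:
$$\Big|\int_\Omega(m^1-M)\vartheta^2\Big|
=\Big|\int_\Omega(m^1-M)(\vartheta-\bar\vartheta)(\vartheta+\bar\vartheta)\Big|
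\le C\|\nabla\vartheta\|_{L^2(\Omega)}\|\vartheta\|_{L^2(\Omega)} .$$
By Young's inequality, the left hand side of the preceding estimate is at least
$(\lambda M-C_2\lambda^2)\int\vartheta^2e^{-2\lambda x}$. Choosing $\lambda=M/(2C_2)$, we arrive at:
\begin{equation}\label{weight}
\frac{M^2}{4C_2}\int\vartheta^2e^{-2\lambda x}\le\int W\vartheta e^{-2\lambda x}+Ce^{-2\lambda a}.
\end{equation}
Take $\gamma_0<\gamma$ with $\gamma_0^2\le1/(8C_2L_f)$. Since $W\le\ell^2L_f\vartheta$, for
$\ell\le\gamma_0M$ we get:
$$\int_{\{x<0\}}\vartheta^2\le CM^{-2}e^{-2\lambda a}.$$
In view of the Lipschitz bound in (i), $\max_{\{x\le0\}}\vartheta<\theta_*-1$ for large $a$.
This is (iv). In case (v) we have $W=0$ for $x\le0$, so the right hand side of (\ref{weight})
is bounded by (ii).
\end{proof}

We can now show that the parameters of flames separate narrow tubes from wide ones.

\begin{theorem}\label{path}
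Fix $P$. Let $[0,1]\ni t\mapsto(\ell,M,c)(t)$ be a continuous path along which (\ref{range}) and
(\ref{small}) hold, and assume that:
$$\ell(0)\le\gamma_0M(0),\qquad \ell(1)\ge\gamma M(1).$$
Then for some $t$ there is a flame with parameters $(\ell,M,c)(t)$. It satisfies
$\gamma_0M\le\ell\le\gamma M$ and:
\begin{equation}\label{schauder}
\|v\|_{\mathcal C^{2,1/4}(\bar D)}+\|T\|_{\mathcal C^{2,1/4}(\bar D)}\le C .
\end{equation}
\end{theorem}
\begin{proof}
{\em 1. The compact operator.} Let $M_0=\min_t M(t)$ and let $a$ be a large integer. Extend
$H^{-1}:[1,H(\sigma)]\to[1,\sigma]$ to a smooth nondecreasing function
$\mathcal T:\R\to[1/2,\sigma+1]$. Consider the Banach space:
$$\mathcal X=\big\{\psi\in\mathcal C^1(\bar D^a);\ \psi(\pm a,\cdot)=0\big\}\times V_a .$$
Given $(\psi,w)\in\mathcal X$ and $s,t\in[0,1]$, put $T=\mathcal T(\Theta_0+\psi)$ and define
$b,m,v,W$ as in section 3. Let $\hat\psi$ solve:
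$$-\Delta\hat\psi=s(W-m\cdot\nabla T),\qquad\hat\psi(\pm a,\cdot)=0,\qquad
\frac{\partial\hat\psi}{\partial\vec n}=0\ \mbox{ on }(-a,a)\times\partial\Omega .$$
By odd reflection, $\hat\psi\in W^{2,4}(D^a)$. Put $\hat T=\mathcal T(\Theta_0+\hat\psi)$,
$\hat\kappa=\kappa(\hat T)$ and $\hat b=b[1/\hat T]$. By Korn's inequality and the Lax-Milgram
lemma, there is a unique $\hat w\in V_a$ such that for all $\phi\in V_a$:
\begin{equation*}
\begin{split}
\int2\hat\kappa\hat T\,\DD\hat w:\nabla\phi
=&-s\int2\hat\kappa\big(\DD(\hat T\hat b)+\sym(w\otimes\nabla\hat T)\big):\nabla\phi\\
&+\frac{s^2}P\int v\cdot(m\cdot\nabla\phi)+\frac{s\ell^3}P\int\frac{\vec g\cdot\phi}T .
\end{split}
\end{equation*}
The map $\mathcal K_{s,t}(\psi,w)=(\hat\psi,\hat w)$ is continuous in all its arguments. It is also
compact. Indeed, when $(\psi,w)$ ranges over a bounded set, then $\hat\psi$ and $\hat T$ are
precompact in $\mathcal C^1(\bar D^a)$, and so $\hat b$ is precompact in $W^{1,\infty}$. The
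functions $w,m,v,1/T$ are precompact in $L^4(D^a)$. The field $\hat w\in V_a$ depends continuously
on these quantities, in these norms.

{\em 2. The degree.} Let $(\psi,w)$ be a fixed point and $\Theta=\Theta_0+\psi$. Test the equation
for $\psi$ with $(\Theta-H(\sigma))_+$ and with $(1-\Theta)_+$. The reaction term vanishes. So does
the convective term, which has the form $\int m\cdot\nabla G(\Theta)$ with $G(\Theta)=0$ at $x=\pm a$.
Hence $1\le\Theta\le H(\sigma)$, so that $\Theta=H(T)$ and $(T,w)$ solves (\ref{heat}), (\ref{flow}).

If in addition $\|\nabla w\|_{2,*}\le2K$, then Theorem \ref{temp} (i) gives
$\|\psi\|_{\mathcal C^1}\le C_3$. Further, Theorem \ref{temp} (ii) and Theorem \ref{flowbound} give
$\|\nabla w\|_{2,*}\le K$. Consequently, no $\mathcal K_{s,t}$ has a fixed point on the boundary of
the bounded open set:
$$U=\big\{(\psi,w)\in\mathcal X;\ \|\psi\|_{\mathcal C^1}<C_3+1,\ \|\nabla w\|_{2,*}<2K\big\}.$$
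Since $\mathcal K_{0,t}=0$, we have $\deg(\mathrm{Id}-\mathcal K_{1,t},U,0)=1$. By the
Leray-Schauder continuation theorem \cite{LSc}, there is a connected set of triples
$(t,\psi,w)\in[0,1]\times U$ with $\mathcal K_{1,t}(\psi,w)=(\psi,w)$, which meets both $t=0$ and
$t=1$. By Theorem \ref{temp} (iii) and (iv), the continuous function $\mathcal G(T)$ changes sign
on this set. We obtain $t_a\in[0,1]$ and a solution $(T_a,w_a)$ with $s=1$, $\mathcal G(T_a)=0$ and
$\gamma_0M<\ell<\gamma M$.

If $\theta_0>1$, there is no reaction for $x\le0$, and the maximum principle shows that
$\max_{\{x\le0\}}T_a$ is attained at $x=0$. Thus, in both cases:
\begin{equation}\label{norm}
\max_{\bar\Omega}T_a(0,\cdot)=\theta_* .
\end{equation}

{\em 3. The limit and its regularity.} We use (\ref{bb}) and Theorems \ref{flowbound} and \ref{temp}.
Along a sequence $a\to\infty$, we have $t_a\to t$, and $T_a\to T$ in $\mathcal C^1_{loc}(\bar D)$ and
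weakly in $W^{2,4}_{loc}(\bar D)$. Also, $m_a\to m$ in $L^4_{loc}(\bar D)$ and weakly in
$H^1_{loc}(\bar D)$. The limit is a weak solution of (\ref{tw}), (\ref{bc}). It satisfies (\ref{norm}),
$\nabla T\in L^2(D)$ and $f(T)\in L^1(D)$. On each piece of the tube of a fixed length, $T$ is
bounded in $W^{2,4}$ and $v$ in $H^1$. The pressure, given by de Rham's theorem and normalized to have
zero mean on this piece, is bounded in $L^2$. With $\mu=P\kappa(T)$, the flow equations become:
\begin{equation*}
\begin{split}
-\Delta v+\nabla\Big(\frac p\mu-\dv v\Big)
&=\frac1\mu\Big(\frac{\ell^3\vec g}T-m\cdot\nabla v+2(\DD v)\nabla\mu\Big)+p\nabla\frac1\mu,\\
\dv v&=m\cdot\nabla T .
\end{split}
\end{equation*}
The local theory of the Stokes system, up to the wall, states that a force in $L^q$ and a divergence
in $W^{1,q}$ give a velocity in $W^{2,q}$ and a pressure in $W^{1,q}$ \cite{ADN}, \cite[Chapter IV]{G}.
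It applies successively with $q=3/2$, $q=2$ and $q=4$. Hence $v\in\mathcal C^{1,1/4}$ and
$p\in\mathcal C^{0,1/4}$. The Schauder estimates, first for $\Theta$ and then for $(v,p)$, now give
(\ref{schauder}) and $p\in\mathcal C^{1,1/4}_{loc}(\bar D)$.

{\em 4. The limits of $T$.} Being square integrable and uniformly continuous, $\nabla T$ tends to zero
as $|x|\to\infty$. Therefore:
$$\int_\Omega(m^1T-\Theta_x)(x,\cdot)=M|\Omega|\bar T(x)+o(1).$$
The derivative of the left hand side is $\ell^2\int_\Omega f(T)$, which is integrable. Hence $T$ has
uniform limits $\theta_\pm$ as $x\to\pm\infty$, and:
$$f(\theta_\pm)=0,\qquad M|\Omega|(\theta_+-\theta_-)=\ell^2\int_Df(T).$$
Multiplying the temperature equation by $T-\theta_-$, we also get:
\begin{equation}\label{energy}
\int_D\kappa|\nabla T|^2+\frac12M|\Omega|(\theta_+-\theta_-)^2=\ell^2\int_Df(T)(T-\theta_-).
\end{equation}
If $\theta_0=1$, then $\int_Df(T)>0$ by (\ref{norm}), and so $\theta_-=1$ and $\theta_+=\sigma$.
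If $\theta_0>1$, then $\theta_-=1$ by Theorem \ref{temp} (v). In this case $T$ is not constant by
(\ref{norm}), and (\ref{energy}) gives $\int_Df(T)>0$. This proves (\ref{limits}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
{\em 1.} For (i), take $R=\max\{2,M,|c|,\gamma M\}$. Conditions (\ref{range}) on $P$ and (\ref{small})
hold for $P$ near $1$. Apply Theorem \ref{path} with $M,c$ constant and $\ell$ running from
$\gamma_0M$ to $\gamma M$.

For (ii), take $R=\max\{P,1/P,|c_0|+|c_1|\}$. Keep $\ell$ constant, let $M$ run from $\ell/\gamma_0$
to $\ell/\gamma$, and put $c=c_0+c_1M$. For small $\ell$ we have $M\le1$ on this path, and (\ref{range}),
(\ref{small}) hold. Theorem \ref{path} gives a flame. For small $\ell$, it has $\theta_+=\sigma$ by
Lemma \ref{complete} (i) below.

{\em 2.} Suppose that a flame has $T=T(x)$. On an interval where $T'\ne0$, the temperature equation
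shows that $m^1$ is independent of $y$, so $m^1=M$. The wall condition then gives $MT=c$ on this
interval, contradicting $T'\ne0$.

{\em 3.} Let $\Pi(y)$ be the Poiseuille profile: $\Delta\Pi$ is constant, $\Pi=0$ on $\partial\Omega$
and $\fint_\Omega\Pi=1$. Put $\theta_-=1$. The translates $v(\cdot+x_n,\cdot)$ with $x_n\to\pm\infty$
are precompact in $\mathcal C^2_{loc}(\bar D)$. Let $\tilde v$ be any of their limits, and let
$w=\tilde v-(c+q_\pm\Pi)e_1$. The field $w$ is bounded with its gradient, is divergence-free,
vanishes on $\partial D$ and has zero flux. In the limit the gravity term is a gradient, so:
$$\tilde v\cdot\nabla w+q_\pm(w\cdot\nabla\Pi)e_1-\nu\Delta w+\nabla\tilde p=0,\qquad
\nu=P\theta_\pm\kappa(\theta_\pm)\ge P .$$
Testing with the field (\ref{test}), we obtain:
$$\big(\nu-C_\Omega|q_\pm|\big)Y_k\le C'E_k ,$$
where $C_\Omega$ depends only on $\Omega$ and $C'$ is independent of $k$. Let $q_0=1/(2C_\Omega)$ and
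$|q_\pm|\le q_0P$. The sequence $E_k$ is bounded, hence so is $Y_k$. But then $E_k\to0$, which forces
$Y_k=0$ for all $k$. Thus $w=0$, and (iii) follows.
\end{proof}

\section{Sufficient conditions for $\theta_+=\sigma$}

Under ignition kinetics, (\ref{limits}) allows a flame which consumes only a part of the fuel, so that
$\theta_+\le\theta_0$. We do not exclude this in general. The same alternative appears for Boussinesq
fronts in \cite{Le,LM}. From there we take the use of the minima of $T$ over cross-sections, and from
\cite{LM} the quadratic bound on $f$.

\begin{lemma}\label{complete}
The flame obtained in Theorem \ref{path} has $\theta_+=\sigma$ in each of the following cases:
\begin{itemize}
\item[(i)] $\ell\le\ell_0$,
\item[(ii)] $f(t)\le k[(t-\theta_0)_+]^2$ for all $t$, and $\theta_0-1\le\tau_0$.
\end{itemize}
Here $\ell_0,\tau_0>0$ depend only on $R,\Omega,\sigma,\kappa,|\vec g|,L_f$, and $\tau_0$ also on $k$.
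\end{lemma}
\begin{proof}
{\em 1.} Assume that $\theta_+\le\theta_0$. Since $\int_Df(T)>0$, the temperature attains its maximum
$T^*>\theta_0$ on some cross-section $\{x=x_0\}$. Let $h$ be its minimum on that cross-section. Multiply
the temperature equation by $-(h-T)_+$ and integrate over $(x_0,x_1)\times\Omega$. This gives:
$$\int_\Omega\Big(\frac12m^1[(h-T)_+]^2+\Theta_x(h-T)_+\Big)(x_1,\cdot)\le0 .$$
Letting $x_1\to\infty$, we get $M[(h-\theta_+)_+]^2\le0$. Hence $h\le\theta_+\le\theta_0$.

{\em 2.} The function $\Psi=H(T^*)-\Theta$ satisfies $\Psi\ge T^*-T\ge0$ and vanishes at a point of
$\{x=x_0\}$. It solves:
$$-\Delta\Psi+\kappa^{-1}m\cdot\nabla\Psi=-\ell^2f(T)\ \mbox{ in }D,\qquad
\frac{\partial\Psi}{\partial\vec n}=0\ \mbox{ on }\partial D,$$
and the drift is bounded by (\ref{schauder}). The Harnack inequality with a right hand side
\cite[Theorems 8.17 and 8.18]{GT} applies up to the wall, after flattening and even reflection. It gives:
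\begin{equation}\label{harnack}
T^*-\theta_0\le T^*-h\le\max_{\bar\Omega}\Psi(x_0,\cdot)\le C\ell^2\max_{\bar D}f(T).
\end{equation}
As $f(T)\le L_f(T^*-\theta_0)$, we conclude that $CL_f\ell^2\ge1$. This proves (i).

{\em 3.} Under the quadratic bound on $f$, (\ref{harnack}) gives
$T^*-h\ge T^*-\theta_0\ge1/(CR^2k)$. Hence $|\nabla T|$ is bounded from below at some point of
$\{x=x_0\}$. By (\ref{schauder}), $\int_D|\nabla T|^2\ge\tau_1$, where $\tau_1>0$ depends only on the
quantities listed in the lemma. On the other hand, (\ref{energy}) and (\ref{limits}) imply:
$$\int_D|\nabla T|^2\le(\sigma-1)M|\Omega|(\theta_+-1)\le(\sigma-1)R|\Omega|(\theta_0-1).$$
This is a contradiction when $\theta_0-1$ is small, and (ii) follows.
\end{proof}

For example, let $f(t)=[(t-\theta_0)_+]^2(\sigma-t)_+$. The numbers $k$, $L_f$ and $\gamma$ stay
bounded as $\theta_0\to1$. Therefore, for any $\sigma$, $M$ and $c$, the flame of Theorem \ref{main} (i)
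burns completely once the ignition temperature is close enough to the temperature of the fresh gas.

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \textit{Estimates near the boundary for
solutions of elliptic partial differential equations satisfying general boundary conditions. I, II},
Comm. Pure Appl. Math. {\bf 12} (1959), 623--727; {\bf 17} (1964), 35--92.

\bibitem{A} T. Alazard, \textit{Low Mach number flows and combustion},
SIAM J. Math. Anal. {\bf 38} (2006), 1186--1213.

\bibitem{BCR} H. Berestycki, P. Constantin and L. Ryzhik, \textit{Non-planar fronts in Boussinesq
reactive flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 23} (2006), 407--437.

\bibitem{BLL} H. Berestycki, B. Larrouturou and P.-L. Lions, \textit{Multi-dimensional travelling-wave
solutions of a flame propagation model}, Arch. Rational Mech. Anal. {\bf 111} (1990), 33--49.

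\bibitem{BNS} H. Berestycki, B. Nicolaenko and B. Scheurer, \textit{Traveling wave solutions to
combustion models and their singular limits}, SIAM J. Math. Anal. {\bf 16} (1985), 1207--1242.

\bibitem{BN} H. Berestycki and L. Nirenberg, \textit{Travelling fronts in cylinders},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 9} (1992), 497--572.

\bibitem{BGZ} D. Bresch, V. Giovangigli and E. Zatorska, \textit{Two-velocity hydrodynamics in fluid
mechanics: Part I. Well posedness for zero Mach number systems},
J. Math. Pures Appl. {\bf 104} (2015), 762--800.

\bibitem{CLR} P. Constantin, M. Lewicka and L. Ryzhik, \textit{Travelling waves in two-dimensional
reactive Boussinesq systems with no-slip boundary conditions}, Nonlinearity {\bf 19} (2006), 2605--2615.

\bibitem{E} P. Embid, \textit{Well-posedness of the nonlinear equations for zero Mach number
combustion}, Comm. Partial Differential Equations {\bf 12} (1987), 1227--1283.

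\bibitem{G} G.P. Galdi, \textit{An introduction to the mathematical theory of the Navier-Stokes
equations. Steady-state problems}, 2nd ed., Springer, 2011.

\bibitem{GT} D. Gilbarg and N. Trudinger, \textit{Elliptic partial differential equations of second
order}, Springer, 2001.

\bibitem{H} E. Hopf, \textit{Ein allgemeiner Endlichkeitssatz der Hydrodynamik},
Math. Ann. {\bf 117} (1941), 764--775.

\bibitem{KM} V.N. Kurdyumov and M. Matalon, \textit{Critical conditions for flame acceleration in long
adiabatic channels closed at their ignition end}, Proc. Combust. Inst. {\bf 36} (2017), 1549--1557.

\bibitem{LS} O.A. Ladyzhenskaya and V.A. Solonnikov, \textit{Determination of the solutions of boundary
value problems for stationary Stokes and Navier-Stokes equations having an unbounded Dirichlet
integral}, Zap. Nauchn. Sem. LOMI {\bf 96} (1980), 117--160 (in Russian).

\bibitem{LSc} J. Leray and J. Schauder, \textit{Topologie et \'equations fonctionnelles},
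Ann. Sci. \'Ecole Norm. Sup. {\bf 51} (1934), 45--78.

\bibitem{Le} M. Lewicka, \textit{Existence of traveling waves in the Stokes-Boussinesq system for
reactive flows}, J. Differential Equations {\bf 237} (2007), 343--371.

\bibitem{LM} M. Lewicka and P.B. Mucha, \textit{On the existence of traveling waves in the 3D
Boussinesq system}, Comm. Math. Phys. {\bf 292} (2009), 417--429.

\bibitem{MS} A. Majda and J. Sethian, \textit{The derivation and numerical solution of the equations
for zero Mach number combustion}, Combust. Sci. Technol. {\bf 42} (1985), 185--205.

\bibitem{PD} P. Pearce and J. Daou, \textit{Taylor dispersion and thermal expansion effects on flame
propagation in a narrow channel}, J. Fluid Mech. {\bf 754} (2014), 161--183.

\bibitem{SK} M. Short and D.A. Kessler, \textit{Asymptotic and numerical study of variable-density
premixed flame propagation in a narrow channel}, J. Fluid Mech. {\bf 638} (2009), 305--337.
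\end{thebibliography}
\end{document}
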